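\documentclass{svmult}

\usepackage{mathptmx}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{cite}

\newcommand*{\scri}{\mathscr{I}}
\newcommand*{\del}{\partial}
\newcommand*{\ee}{\mathrm{e}}
\newcommand*{\ii}{\mathrm{i}}
\newcommand*{\cD}{\mathcal{D}}
\newcommand*{\cH}{\mathcal{H}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cJ}{\mathcal{J}}
\newcommand*{\en}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title*{The Spin-2 Equation on Kerr Background}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\abstract{A Galerkin scheme for the second order form of the spin-2 equation on Kerr
background, $|a|\le M$, is proved to converge uniformly up to null infinity and its
intersection with the cylinder at space-like infinity. In spite of the logarithmic
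singularities of the solutions, the error decays faster than any power of the resolution
for smooth data, and exponentially for analytic data.}

\section{Introduction}
\label{sec:introduction}

In~\cite{F98}, Friedrich represented space-like infinity by a cylinder $I$ which meets
null infinity $\scri^\pm$ in two spheres $I^\pm$. Asymptotically flat Cauchy data are
regular at $I$, so that the radiation they produce can in principle be computed on a
finite domain. The obstacle is that the evolution equations degenerate at $I^\pm$. Unless
the data are specially tuned, logarithms appear there and spoil the smoothness on which
high order methods rely.

Beyer, Doulis, Frauendiener and Whale~\cite{BDFW12,BDFW13} evolved multipoles of the spin-2
field on Minkowski background up to $I^+$. In tests against exact solutions they reported
fourth order accuracy. They also found that the second order form of the
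equations~\cite{DF13} is three to four times more accurate than the first order form, and
that it shows no spurious waves. Later work covered all of Minkowski space~\cite{DF17} and
data on $\scri^-$ chosen so as to avoid the logarithms~\cite{B26}. Fully spectral codes
reach $\scri^+$ for the spin-2 field on Minkowski background~\cite{MVK18}, for scalar waves
on Schwarzschild~\cite{FH17,FH18}, and for axisymmetric scalar waves on Kerr~\cite{HM21}.
In these codes logarithms inside the computational domain reduce the observed exponential
convergence to an algebraic one. The spin-2 (Teukolsky) equation on Kerr was recently
written down near the cylinder in~\cite{GMF26}. To our knowledge, none of these schemes has
been proved to converge at $I^+$.

In this contribution we give a fully discrete scheme for the second order form on every
Kerr background with $|a|\le M$, Minkowski space included, and prove that it converges. With
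polynomials and harmonics of degree $N$, the error is $O(N^{-n})$ for every $n$ if the data
are smooth, and $O(\ee^{-bN})$ if they are analytic (Theorem~\ref{thm:main}). For the
radiation field the bound holds in the maximum norm, including on $I^+$ and $\scri^+$. The
data need no symmetry and no regularity conditions at $I$. For $M>0$ the domain may be
chosen to reach any retarded time. The proof rests on analytic estimates that are uniform
up to $\scri^+$ (Theorem~\ref{thm:reg}). These also show that the expansion at the cylinder
converges on Kerr background.

Several ingredients are taken from earlier work. Our coordinates modify those
of~\cite{FH17,HM21}. That radial differentiation improves the estimates at $I^+$ is
Friedrich's observation~\cite{F03}. Energy multipliers like ours were used at this corner
in~\cite{BW14,HV20}. Propagating analyticity by energy estimates is a classical
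method~\cite{AM84}, and so is resolving an end-point singularity by geometrically shrinking
steps~\cite{GB86}.

\section{The spin-2 equations}
\label{sec:equations}

Let $\Delta=r^2-2Mr+a^2$ and $\Sigma=r^2+a^2\cos^2\theta$, and let $r_+\ge M\ge|a|$ be the
larger root of $\Delta$. On $r>r_+$ we use outgoing Kerr coordinates $(u,r,\theta,\varphi)$,
where $u=t-r_*$ and $dr_*/dr=(r^2+a^2)/\Delta$. The metric $g$ has signature
$(+,-,-,-)$. Let $\psi$ be Teukolsky's master function of spin weight $s$ in the Kinnersley
tetrad~\cite{T73}. Linearised gravity corresponds to $s=\pm2$, but we allow all integers
$|s|\le2$. For $\Psi=r^{2s+1}\psi$, Teukolsky's equation reads
\begin{equation}
\label{eq:teuk}
\begin{aligned}
2(r^2+a^2)\Psi_{ur}={}&\Delta\Psi_{rr}-2a\Psi_{r\varphi}+2a\Psi_{u\varphi}
 +a^2\sin^2\theta\,\Psi_{uu}+\nabla^2\Psi\\
&+\Big[(s+1)\Delta'-2(2s+1)\frac{\Delta}{r}\Big]\Psi_r
 +2a\Big[(2s+1)\frac ar-\ii s\cos\theta\Big]\Psi_u\\
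&+2(2s+1)\frac ar\,\Psi_\varphi
 +\Big[s+2(s+1)(2s+1)\frac{a^2-Mr}{r^2}\Big]\Psi .
\end{aligned}
\end{equation}
Here $\nabla$ is the covariant derivative of spin-weighted functions on the unit sphere,
with $\nabla_\varphi=\del_\varphi+\ii s\cos\theta$. Smoothness and analyticity of such
functions are meant in the sense of sections. The generators of rotations $J_1$, $J_2$,
$J_3=\del_\varphi$ obey the Leibniz rule, and the commutator of two different ones is plus
or minus the third. They satisfy
\begin{equation}
\label{eq:J}
\nabla^2=\sum_i J_i^2+s^2,\qquad \sum_i|J_iv|^2=|\nabla v|^2+s^2|v|^2 .
\end{equation}

To introduce the cylinder, put
\[
h(r)=r\exp\Big(-\int_r^\infty\frac{2M}{\Delta}\,dr'\Big),\qquad\text{so that}\qquad
\frac{d\log h}{dr_*}=\frac1r .
\]
This function increases from $0$ to $\infty$ on $r>r_+$, and $h\le r$. Since $1/h$ is
analytic in $1/r\in[0,1/r_+)$ with positive derivative, we have $1/r=x\,\eta(x)$, where
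$x=1/h(r)$ and $\eta$ is positive and analytic on $[0,\infty)$. Define $R(u)$ by
$r_*(R)=-u$, and set
\begin{equation}
\label{eq:coords}
\rho=\frac1{h(R)},\qquad \sigma=\ee^{-\lambda}=\frac{h(R)}{h(r)} .
\end{equation}
For $M=0$ we take $r_*=r$ and restrict to $u<0$. The slice $t=0$ is $\sigma=1$, the cylinder
is $\rho=0$, $\scri^+$ is $\sigma=0$, and $I^+$ is $\rho=\sigma=0$. With $r$ in place of
$h(r)$ these are the coordinates of~\cite{HM21}. The function $h$ is chosen to keep the
slices $\lambda=\mathrm{const}$ space-like in the whole exterior.

Let $D=\del_\lambda|_\rho$, $P=\rho\del_\rho$ and $T=D+P$. Then
\[
\del_r=\frac{r^2+a^2}{r\Delta}\,D,\qquad \del_u=\frac1R\,T .
\]
We move all terms of \eqref{eq:teuk} to the left, multiply by
$w=rR\Delta/(r^2+a^2)^2$, and write the result as $L\Psi=0$. The quantities $1/r$, $1/R$
and $R/(\sigma r)=\eta(\rho\sigma)/\eta(\rho)$ are analytic in
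$(\sigma,\rho)\in[0,1]\times[0,\infty)$. Hence $w=\sigma q$ with $q$ positive and analytic,
and $L-2DT$ is $\sigma$ times a second order operator in $D$, $T$, $J_i$ with analytic
coefficients. In terms of the components $\xi_D,\xi_T,\xi_\omega$ of a covector, the
principal symbol $k=w\Sigma g^{-1}$ of $L$ is
\begin{equation}
\label{eq:k}
k(\xi,\xi)=2\xi_D\xi_T-\frac Rr\,\xi_D^2-\alpha\,\xi_T^2-w|\xi_\omega|^2
+2a\,\xi_\varphi\Big(\frac{R}{r^2+a^2}\,\xi_D-\frac wR\,\xi_T\Big),
\end{equation}
where $\alpha=wa^2\sin^2\theta/R^2$. In this frame $k$ is Lorentzian for $\sigma>0$, also at
$\rho=0$.

Fix any $\rho_1>0$, put $c=4|a|\rho_1$, and define $y$ by $\rho=\rho_1(1+c\sigma)y$. The
computational domain is
\[
\cD=\{0\le\lambda<\infty,\ 0\le y\le1\}\times S^2 .
\]
For $M>0$ and $\rho_1\to\infty$, these domains exhaust the part $t\ge0$ of the exterior, and
their boundaries $\sigma=0$ exhaust $\scri^+$. From now on $\del_\lambda$, also written as a
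dot, is taken at fixed $y$. Thus
\[
P=y\del_y,\qquad D=\del_\lambda+\epsilon P,\qquad T=\del_\lambda+(1+\epsilon)P,\qquad
\epsilon=\frac{c\sigma}{1+c\sigma}.
\]

\begin{lemma}
\label{lem:causal}
On $\cD$ we have $k^{00}:=k(d\lambda,d\lambda)\ge\frac12$ and $k(dy/y,dy/y)\ge0$. For all
sufficiently small constants $\beta>0$, the vector $X=D+\beta T$ is time-like on $\cD$.
\end{lemma}

\begin{proof}
From $|a|\le R\le r$, $\Delta\le r^2+a^2$ and $1/r\le\rho\sigma$ we get
\[
\alpha\le\frac{|a|r}{r^2+a^2}\le\min\Big(\frac12,\,|a|\rho\sigma\Big).
\]
For $d\lambda$ we have $\xi_D=\xi_T=1$, so $k^{00}=2-R/r-\alpha\ge\frac12$.

For $dy/y$ we have $\xi_D=\epsilon$ and $\xi_T=1+\epsilon$, so it suffices to show that
$\alpha\le1-(1+\epsilon)^{-2}$. If $c\sigma\ge1$, then $\epsilon\ge\frac12$ and the right-hand
side is at least $\frac59$. If $c\sigma\le1$, then $\rho\le2\rho_1$ and
$\epsilon\le\frac12$, whence $\alpha\le c\sigma/2\le\epsilon\le1-(1+\epsilon)^{-2}$.

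Finally, $g_{rr}=0$, $g_{ur}=1$ and $g_{uu}=1-2Mr/\Sigma$ give
\[
k^{-1}(X,X)=2\beta\,\frac{r^2+a^2}{\Sigma}
+\beta^2\,\frac{R^2}{w\Sigma}\Big(1-\frac{2Mr}{\Sigma}\Big).
\]
The coefficient of $\beta^2$ is bounded on $\cD$, so this is at least $\beta$ for small
$\beta$. \qed
\end{proof}

Since $Xy>0$ at $y=1$, this boundary is a pure outflow boundary, and no boundary
conditions are needed.

Let $p$ be any real number and write $\Psi=y^p\chi$. We call the data \emph{smooth} or
\emph{analytic} if $\chi$ and $\dot\chi$ have this property on $[0,1]\times S^2$ at
$\lambda=0$. Equivalently, $r^p\Psi$ and $r^{p+1}\del_t\Psi$ are smooth or analytic in $1/r$
and the angles, up to $1/r=0$. For $s=-2$ the field $\Psi$ is asymptotic to $r$ times the
Weyl scalar $\Psi_4$. Its limit on $\scri^+$ is the radiation field, and the usual fall-off
$\Psi_4=O(r^{-3})$ corresponds to $p=2$.

The equation for $\chi$ is $L_p\chi=0$, where the subscript means that $P$ is replaced by
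$P_p=P+p$. By the structure of $L$ and Lemma~\ref{lem:causal},
\begin{equation}
\label{eq:normal}
L_p=k^{00}\big(\del_\lambda^2+P_p\del_\lambda-\sigma\cB_p\big),\qquad
\cB_p=\sum_Z c_Z\,Z .
\end{equation}
Here $Z$ runs over the products of at most two of $\del_\lambda,P_p,J_i$, other than
$\del_\lambda^2$. The $c_Z$ do not depend on $p$ and are analytic on the compact set
$0\le\sigma,y\le1$, $\omega\in S^2$.

As in~\cite{F98}, the solution is smooth on $\cD$, including at $y=0$. Indeed, on a finite
$\lambda$-interval the coefficients and data extend to a slightly larger $y$-interval. The
usual first order reduction in the frame $(\del_\lambda,P,\nabla)$ is then a regular
symmetric hyperbolic system, with $y=0$ a total characteristic.

Smoothness fails at $\sigma=0$. Each multipole $f(\sigma)$ of $\rho^{-p}\Psi$ on the cylinder
obeys
\begin{equation}
\label{eq:cyl}
\sigma(2-\sigma)f''-2\big[p-1+(s+1)\sigma\big]f'+(l-s)(l+s+1)f=0 ,
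\end{equation}
whose exponents at $\sigma=0$ are $0$ and $p$. For instance, generic solutions contain
$\sigma\log\sigma$ if $p=1$ and $l\ne s$. They diverge like $\log\sigma$ if $p=0$, and like
$\sigma^p$ if $p<0$.

For $M=a=0$, the time coordinate of~\cite{BDFW13} in the gauge $\mu=1$ is $\tau=1-\sigma$,
and the radial coordinate is $\rho/(1+\tau)$. The multipoles of $[\rho(1+\tau)]^s\Psi$ then
satisfy the wave equation given there for $\phi_{2+s}$. So all five equations of that second
order system are special cases of \eqref{eq:teuk}.

\section{Analytical results}
\label{sec:analysis}

For $0<\kappa\le\frac12$ we define $\delta=\max(0,\kappa-p)$ and
\[
\begin{gathered}
\langle v,v'\rangle=\int_0^1\!\!\int_{S^2}v\,\bar v'\,y^{2\kappa-1}\,d\omega\,dy,\\
\en{v}_p^2=\|\dot v\|^2+\|P_pv\|^2+\sigma\|\nabla v\|^2+\sigma\|v\|^2 .
\end{gathered}
\]
We fix $\beta$ so small that $X$ is time-like and $\beta|P\log q|\le1$ on $\cD$. Constants
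may depend on $M,a,s,p,\kappa,\rho_1$. The hypothesis of the following lemma is chosen so
that it applies both to the equation and to its Galerkin approximation.

\begin{lemma}
\label{lem:energy}
Let $j\ge0$ be an integer. Let $v$ and $F$ be smooth on $\cD$, with
$\langle L_{p+j}v-F,X_{p+j}v\rangle=0$ for every $\lambda$. Then, for
$0\le\lambda_0\le\lambda$,
\begin{equation}
\label{eq:energy}
\ee^{-\delta\lambda}\en{v(\lambda)}_{p+j}\le
C\Big(\ee^{-\delta\lambda_0}\en{v(\lambda_0)}_{p+j}
+\int_{\lambda_0}^\lambda \ee^{-\delta\lambda'}\|F\|\,d\lambda'\Big),
\end{equation}
where $C$ is independent of $j$, $v$, $F$, $\lambda_0$ and $\lambda$.
\end{lemma}

\begin{proof}
Put $\Phi=y^{p+j}v$ and $d\Phi=(D\Phi,T\Phi,\nabla\Phi)$. Consider the current
\[
\cJ(\xi)=2\Real\big[k(\xi,d\Phi)\,\overline{X\Phi}\big]-\xi(X)\,k(d\Phi,\overline{d\Phi}),
\]
and let $\cH=\cJ(d\lambda)+\sigma|\Phi|^2$ and $\cF=\cJ(dy/y)$. With
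\[
\cH_0=|D\Phi|^2+|T\Phi|^2+\sigma|\nabla\Phi|^2+\sigma|\Phi|^2,
\]
formula \eqref{eq:k} gives
\begin{equation}
\label{eq:HF}
\begin{aligned}
\cH&=2|D\Phi|^2+2\beta|T\Phi|^2+(1+\beta)w|\nabla\Phi|^2+\sigma|\Phi|^2
 +O(\sigma^{1/2})\cH_0,\\
\cF&=2|D\Phi|^2+\beta w|\nabla\Phi|^2+O(\sigma^{1/2})\cH_0 .
\end{aligned}
\end{equation}
Thus $\cH$ is comparable to $\cH_0$ for small $\sigma$. By Lemma~\ref{lem:causal} and the
dominant energy property of $\cJ$, the form $\cJ(d\lambda)$ is positive definite in $d\Phi$,
and $\cF\ge0$. By compactness, $\cH$ and $\cH_0$ are therefore comparable on all of $\cD$.
Moreover, \eqref{eq:HF} yields
\begin{equation}
\label{eq:flux}
0\le\cF\le(1+C\sigma^{1/2})\cH .
\end{equation}

We take divergences with respect to $d\lambda\,d\omega\,dy/y=d\lambda\,d\omega\,d\rho/\rho$.
The field $X$ is divergence free and commutes with $D$, $T$ and $\nabla$. Hence
\[
\operatorname{div}\cJ=2\Real\big[\operatorname{div}(k\,d\Phi)\,\overline{X\Phi}\big]
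-(Xk)(d\Phi,\overline{d\Phi}),
\]
where $Xk$ is obtained by differentiating the coefficients in \eqref{eq:k}. The difference
$L\Phi-\operatorname{div}(k\,d\Phi)$ is $O(\sigma)(|d\Phi|+|\Phi|)$, so it contributes
$O(\sigma^{1/2})\cH_0$. So do all terms of $-(Xk)(d\Phi,\overline{d\Phi})$ except
$(Xw)|\nabla\Phi|^2$. For this term, $D\log q=O(\sigma)$ and the choice of $\beta$ give
\[
Xw=w\big[-1-\beta+(1+\beta)D\log q+\beta P\log q\big]\le C\sigma^2 .
\]
Since also $\del_\lambda(\sigma|\Phi|^2)\le C\sigma^{1/2}\cH_0$, we have, up to a divergence
on the sphere,
\[
\dot\cH+y\del_y\cF\le2\Real\big[L\Phi\,\overline{X\Phi}\big]+C\sigma^{1/2}\cH .
\]

Let $\gamma=p+j-\kappa\ge-\delta$, and integrate against $y^{-2\gamma-1}d\omega\,dy$. The
integral $E$ of $\cH$ is comparable to $\en{v}_{p+j}^2$, uniformly in $j$. When
$y\del_y\cF$ is integrated by parts, the boundary term at $y=1$ is non-negative. The one at
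$y=0$ vanishes, because $y^{-2\gamma}\cF=O(y^{2\kappa})$. By \eqref{eq:flux} and the
hypothesis,
\[
\begin{aligned}
\dot E&\le-2\gamma\int\cF\,y^{-2\gamma-1}d\omega\,dy+C\sigma^{1/2}E
 +2\Real\langle F,X_{p+j}v\rangle\\
&\le(2\delta+C\sigma^{1/2})E+C\|F\|E^{1/2}.
\end{aligned}
\]
As $\int_0^\infty\sigma^{1/2}d\lambda=2$, Gronwall's inequality gives \eqref{eq:energy}. \qed
\end{proof}

We write $\Gamma^n$ for any product of $n$ of the operators $\del_y,J_1,J_2,J_3$. Recall
that a function on $[0,1]\times S^2$ is analytic if and only if all its derivatives
$\Gamma^n$ are bounded by $CB^nn!$, for some $B$ and $C$.

\begin{theorem}
\label{thm:reg}
Let $\nu<\min(p,\frac12)$ and $\nu\ne0$. For smooth data there are constants $K_n$ such that,
on $\cD$,
\begin{equation}
\label{eq:reg}
|\Gamma^n\dot\chi|+|\Gamma^n\ddot\chi|\le K_n\sigma^\nu,\qquad
|\Gamma^n\chi|\le K_n\max(1,\sigma^\nu).
\end{equation}
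For analytic data one can take $K_n=CB^nn!$.
\end{theorem}

\begin{proof}
In this proof we choose $\kappa<p-\nu$. Let $j$ denote the number of factors $\del_y$ in
$\Gamma^n$, so that $\Gamma^nP_p=P_{p+j}\Gamma^n$. Put
\[
W=(\dot\chi,\ P_p\chi,\ \sigma^{1/2}J_i\chi,\ \sigma^{1/2}\chi),\qquad
E_n=\sigma^\delta\max_{\Gamma^n}\|\Gamma^nW\| .
\]
Because $\del_y$ commutes with the $J_i$, the two families $\{J_i\Gamma^n\}$ and
$\{\Gamma^nJ_i\}$ coincide. By \eqref{eq:J}, $E_n$ is therefore comparable to
$\sigma^\delta\max\en{\Gamma^n\chi}_{p+j}$, uniformly in $n$.

Applying $\Gamma^n$ to the equation in the form \eqref{eq:normal} gives
\begin{align}
(\del_\lambda+P_{p+j})\Gamma^n\dot\chi&=\sigma\Gamma^n\cB_p\chi,\label{eq:transport}\\
L_{p+j}\Gamma^n\chi&=k^{00}\sigma\,(\Gamma^n\cB_p-\cB_{p+j}\Gamma^n)\chi .\label{eq:comm}
\end{align}
Up to a factor $1$ or $\sigma^{1/2}$, each $\sigma^{1/2}Z\chi$ is a component of $W$, or
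$P_p$ or $J_i$ applied to one. Hence
\begin{equation}
\label{eq:Z}
\sigma^{\delta+1/2}\|\Gamma^nZ\chi\|\le C\big(E_{n+1}+(n+1)E_n\big).
\end{equation}
Moving $\Gamma^n$ through $Z$ replaces $p$ by $p+j$ and creates at most $2n$ commutator
terms. In each of them a pair of the $J_i$ is replaced by a single one, so each is bounded
in norm by $\sigma^{-\delta-1/2}E_n$. Choose $B_0\ge1$ with
$|\Gamma^ic_Z|\le CB_0^i\,i!$ for all $i$. The Leibniz rule, \eqref{eq:comm} and
\eqref{eq:Z} then give
\[
\sigma^\delta\|L_{p+j}\Gamma^n\chi\|\le C\sigma^{1/2}\Big[nE_n+
\sum_{i=1}^n\binom ni B_0^i\,i!\,\big(E_{n-i+1}+(n-i+1)E_{n-i}\big)\Big].
\]
We insert this into Lemma~\ref{lem:energy}. For $z_n=E_n/n!$ we obtain
\[
z_n(\lambda)\le Cz_n(0)+C'n\int_0^\lambda\sigma^{1/2}\sum_{i=0}^nB_0^i\,z_{n-i}\,d\lambda',
\]
with $C$ and $C'$ independent of $n$. For $B_1\ge2B_0$, let
$m_n=\max_{i\le n}B_1^{-i}z_i$. Then
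\[
m_n(\lambda)\le Cm_n(0)+2C'n\int_0^\lambda\sigma^{1/2}m_n\,d\lambda',
\qquad\text{so}\qquad m_n(\lambda)\le C\ee^{4C'n}m_n(0).
\]
For analytic data and large $B_1$, the sequence $m_n(0)$ is bounded. Thus $E_n\le K_n$ for
all $\lambda$, with $K_n$ of the asserted form. This form is preserved by the shifts of
index and the Leibniz sums below, and we let $K_n$ change from line to line.

By \eqref{eq:Z}, the right-hand side of \eqref{eq:transport} has norm at most
$K_n\sigma^{1/2-\delta}$. Integration by parts shows that
$\Real\langle P_{p+j}v,v\rangle\ge(p-\kappa)\|v\|^2$. Therefore
\[
\frac{d}{d\lambda}\|\Gamma^n\dot\chi\|\le-(p-\kappa)\|\Gamma^n\dot\chi\|
+K_n\sigma^{1/2-\delta}.
\]
Both $p-\kappa$ and $\frac12-\delta$ exceed $\nu$, so
$\|\Gamma^n\dot\chi\|\le K_n\sigma^\nu$. Equation \eqref{eq:transport} now gives the same
bound for $\Gamma^n\ddot\chi$. Since $y^{2\kappa-1}\ge1$, Sobolev's inequality turns these
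into pointwise bounds. Integrating in $\lambda$ gives the bound for $\Gamma^n\chi$. \qed
\end{proof}

\begin{corollary}
\label{cor:series}
For analytic data, the Taylor series of $\rho^{-p}\Psi$ at the cylinder converges to it for
$\rho<\rho_*$, with $\rho_*>0$ independent of $\sigma$. If $p>0$, the convergence is uniform
up to $\sigma=0$, and $R^p\Psi|_{\scri^+}$ is analytic in $1/R$ and the angles for
$0\le\rho\le\rho_1$, including at $I^+$.
\end{corollary}

\begin{proof}
By \eqref{eq:reg}, the Taylor remainder of order $n$ in $y$ is at most
$C(By)^n\max(1,\sigma^\nu)$. If $p>0$ we may take $\nu>0$. Then $\Gamma^n\chi$ converges
uniformly as $\lambda\to\infty$, and the limit is bounded by $CB^nn!$. \qed
\end{proof}

\section{Convergence results}
\label{sec:numerics}

We fix $\kappa\in(0,\frac12]$, with $\kappa<p$ if $p>0$. Then $\delta=0$ for $p>0$, while
$\delta=|p|+\kappa$ for $p\le0$. For $N\ge2$, let $V_N$ be the span of the functions
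$y^j\,{}_sY_{lm}$ with $j,l\le N$, and let $\Pi_N$ be the orthogonal projection onto $V_N$.
The semi-discrete solution $\chi_N(\lambda)\in V_N$ is defined by
\begin{equation}
\label{eq:galerkin}
\Pi_NL_p\chi_N=0,\qquad \chi_N(0)=\Pi_N\chi(0),\qquad \dot\chi_N(0)=\Pi_N\dot\chi(0).
\end{equation}
The mass matrix $\Pi_Nk^{00}$ is at least $\frac12$ by Lemma~\ref{lem:causal}. So
\eqref{eq:galerkin} is a system $\dot Y=A(\lambda)Y$ for $Y=(N^2\chi_N,\dot\chi_N)$. The
fully discrete solution $\hat\chi_N$ is obtained as follows.
\begin{enumerate}
\item The $y$-integrals in the Galerkin matrices are evaluated by Gauss--Jacobi quadrature
  with $2N+1$ nodes. The angular integrals are taken exactly, which is elementary because
  the coefficients of $L_p$ are polynomials in $\cos\theta$. This replaces $A$ by a matrix
  $\tilde A$.
\item The system $\dot Y=\tilde AY$ is advanced from $\lambda=0$ to $\lambda=N$ by the
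  explicit Taylor method of degree $N$, with nodes $\lambda_i=i/N^2$. Between nodes the
  Taylor polynomial is used.
\item For $\lambda\ge N$, and on $\scri^+$, we set $\hat\chi_N(\lambda)=\hat\chi_N(N)$.
\end{enumerate}

\begin{theorem}
\label{thm:main}
Let $|a|\le M$, $|s|\le2$, $p\in\mathbb{R}$ and $\rho_1>0$. For smooth data and every $n$
there is a constant $C_n$ such that
\[
\sup_{\cD}\,\sigma^\delta|\chi-\hat\chi_N|\le C_nN^{-n}.
\]
For analytic data there are constants $C$ and $b>0$ such that
\[
\sup_{\cD}\,\sigma^\delta|\chi-\hat\chi_N|\le C\ee^{-bN}.
\]
The same holds for any fixed derivative $\Gamma^i(\chi-\hat\chi_N)$. If $p>0$, there is no
weight, and the bounds hold also on $\scri^+$ and at $I^+$.
\end{theorem}

For $p\le0$ the solution itself is generically unbounded, by \eqref{eq:cyl}. The exponent
$\delta$ exceeds its rate of growth only by $\kappa$, which may be taken arbitrarily small.

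\begin{proof}
We write $o_N$ for any quantity that is independent of $\lambda$ and decays at the asserted
rate. Polynomial factors in $N$ can be absorbed into $o_N$, and we may assume that $N$ is
large. Choose $\nu$ with $-\delta<\nu<\min(p,\frac12)$; then $\nu\ne0$.

\emph{Approximation.} The operators $\del_y$, $P$ and $J_i$ preserve $V_N$. Their norms on
$V_N$ are $O(N^2)$. For $\del_y$ and $P$ this is the inverse inequality
$\|v'\|\le CN^2\|v\|$ for polynomials of degree $N$ in a Jacobi-weighted $L^2$
norm~\cite[Ch.~3]{STW11}. With Sobolev's inequality it follows that
\begin{equation}
\label{eq:inverse}
\sup|\Gamma^iv|\le C_iN^{2i+4}\|v\|,\qquad v\in V_N .
\end{equation}
The operator
\[
\mathcal{A}=-y^{1-2\kappa}\del_y\,y^{2\kappa}(1-y)\del_y-\sum_iJ_i^2
\]
is symmetric on smooth functions. Its eigenfunctions are the products of Jacobi polynomials
and harmonics, with eigenvalues $j(j+2\kappa)+l(l+1)$. Hence
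\[
\|f-\Pi_Nf\|\le N^{-2n}\|\mathcal{A}^nf\|\qquad\text{for all }n .
\]
The coefficients of $\mathcal{A}$ are polynomials of degree at most two. So if
$|\Gamma^if|\le KB^{i+d}(i+d)!$ for all $i$, with $B\ge1$, then $\mathcal{A}f$ obeys the same
bounds with $CK$ and $d+2$ in place of $K$ and $d$. In the analytic case this gives
$\|\mathcal{A}^nf\|\le C^{n+1}(2n)!$, and we take $n$ to be a small multiple of $N$. In both
cases, $|\Gamma^if|\le K_i$ for all $i$ implies $\|f-\Pi_Nf\|\le o_N$.

Applying \eqref{eq:inverse} to the telescoping series $\sum_{N'\ge N}(\Pi_{N'+1}-\Pi_{N'})f$
extends this bound to each fixed derivative in the maximum norm. For $\zeta=\chi-\Pi_N\chi$
and fixed $i$, Theorem~\ref{thm:reg} therefore yields
\begin{equation}
\label{eq:zeta}
|\Gamma^i\dot\zeta|+|\Gamma^i\ddot\zeta|\le o_N\sigma^\nu,\qquad
|\Gamma^i\zeta|\le o_N\max(1,\sigma^\nu).
\end{equation}
By \eqref{eq:normal}, it follows that $\|L_p\zeta\|\le o_N\sigma^\nu$.

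\emph{Spatial error.} The multiplier
\[
X_p=(1+\beta)\del_\lambda+(\epsilon+\beta+\beta\epsilon)P_p
\]
has coefficients that depend only on $\lambda$. It therefore maps $V_N$-valued functions to
$V_N$-valued functions, and may be used as a test function in \eqref{eq:galerkin}. The
difference $v=\chi_N-\Pi_N\chi$ has zero data and satisfies $\Pi_N(L_pv-L_p\zeta)=0$. So
Lemma~\ref{lem:energy} applies with $j=0$ and $F=L_p\zeta$. Since $\nu+\delta>0$, it gives
$\sigma^\delta\|\dot v\|\le o_N$. Integrating, we find
\begin{equation}
\label{eq:space}
\sigma^\delta\|\chi_N-\Pi_N\chi\|\le o_N\qquad(0\le\lambda\le N).
\end{equation}

\emph{Stability.} In the same way, Lemma~\ref{lem:energy} applies with $F=0$ to every
$V_N$-valued solution $v$ of $\Pi_NL_pv=0$. We have $\en{v}_p\le C\|Y\|$ for
$Y=(N^2v,\dot v)$, and $\|v\|$ is estimated by integrating $\|\dot v\|$. Thus the propagator
$U$ of $\dot Y=AY$ satisfies
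\begin{equation}
\label{eq:U}
\|U(\lambda,\lambda')\|\le CN^3\ee^{\delta(\lambda-\lambda')}
\qquad(0\le\lambda'\le\lambda\le N).
\end{equation}

\emph{Quadrature and time stepping.} The coefficients of $L_p$ are holomorphic and bounded
for $\lambda$ within a fixed distance of $[0,\infty)$ and $y$ within a fixed distance of
$[0,1]$. We may assume that $\Real k^{00}\ge\frac14$ there. The bounds for $P$ and $J_i$ on
$V_N$ then show that $A$ is holomorphic for such $\lambda$, with $\|A\|\le CN^2$.

Each coefficient is within $C\ee^{-b'N}$ of a polynomial of degree $2N$ in $y$, for some
$b'>0$. The quadrature has positive weights and is exact up to degree $4N+1$. It therefore
changes the projected multiplication operator by $O(\ee^{-b'N})$ in norm. Consequently
$\|\tilde A-A\|\le CN^2\ee^{-b'N}$.

On the disc $|\lambda-\lambda_i|\le2N^{-2}$, the propagators of $A$ and $\tilde A$ from
$\lambda_i$ are thus bounded by a constant, and they differ by $O(\ee^{-b'N})$. By Cauchy's
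estimates, the Taylor remainder on $|\lambda-\lambda_i|\le N^{-2}$ is $O(2^{-N})$. After
decreasing $b'$, one step of the scheme is
\[
Y_{i+1}=\big(U(\lambda_{i+1},\lambda_i)+S_i\big)Y_i,\qquad \|S_i\|\le C\ee^{-b'N}.
\]
It follows that
\[
Y_i-Y(\lambda_i)=\sum_{n<i}U(\lambda_i,\lambda_{n+1})S_nY_n .
\]
Let $e_N=\max_i\ee^{-\delta\lambda_i}\|Y_i-Y(\lambda_i)\|$. There are $N^3$ steps, and
\eqref{eq:U} gives $\sigma^\delta\|Y\|\le CN^5$. Using \eqref{eq:U} again,
\[
e_N\le CN^6\ee^{-b'N}(N^5+e_N).
\]
Hence $e_N\le o_N$. One further partial step gives the same bound between the nodes.
Together with \eqref{eq:inverse}, \eqref{eq:zeta} and \eqref{eq:space}, this proves the
theorem for $\lambda\le N$.

\emph{Null infinity.} For $\lambda\ge N$, Theorem~\ref{thm:reg} gives
\[
\sigma^\delta|\Gamma^i\chi(\lambda)-\Gamma^i\chi(N)|
\le K_i\int_N^\infty\ee^{-(\nu+\delta)\lambda'}d\lambda'\le o_N .
\]
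Adding the error at $\lambda=N$ proves the theorem on all of $\cD$. If $p>0$, we may let
$\lambda\to\infty$. \qed
\end{proof}

The scheme has $O(N^3)$ unknowns and takes $N^3$ steps. The Taylor coefficients of $1/r$ and
$1/R$ follow by recursion from $dh/dr=h(r^2+a^2)/(r\Delta)$. Suppose that the projected data
and the quadrature rule are given, and count an evaluation of $h^{-1}$ or of an elementary
function as one operation. Then the work in exact arithmetic is polynomial in $N$. For
analytic data, an accuracy $\varepsilon$ thus costs a fixed power of $\log(1/\varepsilon)$
operations.

On Minkowski background the absence of spurious waves, observed in~\cite{BDFW13} for finite
differences, is exact for \eqref{eq:galerkin}. There
\[
L=2DT-\sigma\big[D^2-(2s+1)D+\nabla^2+s\big],\qquad \epsilon=0,
\]
so $L_p$ preserves $V_N$-valued functions. Hence $y^p\chi_N$ solves the continuum equation
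exactly, with the projected data.

\section{Conclusion}
\label{sec:conclusion}

We have constructed a scheme for the second order form of the spin-2 equation that reaches
$I^+$ and $\scri^+$ with a proved error bound. Compared with~\cite{BDFW13}, the background
is any Kerr exterior instead of Minkowski space, and the data are arbitrary smooth ones.
Fourth order accuracy is replaced by convergence faster than any order, which is exponential
in $N$ for analytic data. The logarithms do no harm because the field stays uniformly
analytic along the slices, while its time derivative decays exponentially in $\lambda$ for
$p>0$.

The results are analytical, and the scheme has not been implemented. The time integrator was
chosen to keep the proof short and is not optimised. The constants depend on $\rho_1$, so
nothing is claimed at the horizon or at time-like infinity. The first order form and the
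non-linear equations are not treated here.

\begin{thebibliography}{99}

\bibitem{AM84}
Alinhac, S., M\'etivier, G.: Propagation de l'analyticit\'e des solutions de syst\`emes
hyperboliques non-lin\'eaires. Invent. Math. \textbf{75}, 189--204 (1984)

\bibitem{B26}
Barrer, M., Frauendiener, J., Hennig, J., Markwell, O., Stevens, C., Thompson-Fawcett, J.:
Fully global numerical evolutions of the linearised spin-2 equation. arXiv:2608.01541 (2026)

\bibitem{BW14}
Baskin, D., Wang, F.: Radiation fields on Schwarzschild spacetime.
Commun. Math. Phys. \textbf{331}, 477--506 (2014)

\bibitem{BDFW12}
Beyer, F., Doulis, G., Frauendiener, J., Whale, B.: Numerical space-times near space-like and
null infinity. The spin-2 system on Minkowski space.
Class. Quantum Grav. \textbf{29}, 245013 (2012)

\bibitem{BDFW13}
Beyer, F., Doulis, G., Frauendiener, J., Whale, B.: The spin-2 equation on Minkowski
background. arXiv preprint (April 2013)

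\bibitem{DF13}
Doulis, G., Frauendiener, J.: The second order spin-2 system in flat space near space-like
and null-infinity. arXiv:1301.4286 (2013)

\bibitem{DF17}
Doulis, G., Frauendiener, J.: Global simulations of Minkowski spacetime including spacelike
infinity. Phys. Rev. D \textbf{95}, 024035 (2017)

\bibitem{FH17}
Frauendiener, J., Hennig, J.: Fully pseudospectral solution of the conformally invariant wave
equation near the cylinder at spacelike infinity. II: Schwarzschild background.
arXiv:1609.06803 (2016)

\bibitem{FH18}
Frauendiener, J., Hennig, J.: Fully pseudospectral solution of the conformally invariant wave
equation near the cylinder at spacelike infinity. III: Nonspherical Schwarzschild waves and
singularities at null infinity. arXiv:1709.09792 (2017)

\bibitem{F98}
Friedrich, H.: Gravitational fields near space-like and null infinity.
J. Geom. Phys. \textbf{24}, 83--163 (1998)

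\bibitem{F03}
Friedrich, H.: Spin-2 fields on Minkowski space near spacelike and null infinity.
Class. Quantum Grav. \textbf{20}, 101--117 (2003)

\bibitem{GMF26}
Gasperin, E., Panosso Macedo, R., Feng, J.: The linearised conformal Einstein field equations
around a Petrov-type~D spacetime: the conformal Teukolsky equation. arXiv:2602.19245 (2026)

\bibitem{GB86}
Gui, W., Babu\v{s}ka, I.: The $h$, $p$ and $h$-$p$ versions of the finite element method in
1 dimension, I--III. Numer. Math. \textbf{49}, 577--683 (1986)

\bibitem{HM21}
Hennig, J., Panosso Macedo, R.: Fully pseudospectral solution of the conformally invariant
wave equation on a Kerr background. arXiv:2012.02240 (2020)

\bibitem{HV20}
Hintz, P., Vasy, A.: Stability of Minkowski space and polyhomogeneity of the metric.
Ann. PDE \textbf{6}, 2 (2020)

\bibitem{MVK18}
Macedo, R.P., Valiente Kroon, J.A.: Spectral methods for the spin-2 equation near the
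cylinder at spatial infinity. arXiv:1803.03980 (2018)

\bibitem{STW11}
Shen, J., Tang, T., Wang, L.-L.: Spectral Methods: Algorithms, Analysis and Applications.
Springer, Berlin (2011)

\bibitem{T73}
Teukolsky, S.A.: Perturbations of a rotating black hole. I.
Astrophys. J. \textbf{185}, 635--647 (1973)

\end{thebibliography}

\end{document}
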